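\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tc}{\mathfrak{t}}
\newcommand{\ac}{\mathfrak{a}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\title[Root systems of screening operators]{Root systems of screening operators and dualities of Brown and Weisfeiler--Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

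\begin{abstract}
Consider the joint kernel of linearly independent screening operators on a Heisenberg vertex algebra of rank $n$. We say that it has full rank if it contains $n$ fields with algebraically independent leading terms. Our first main result is that full rank forces the Nichols algebra of the screenings to have a finite root system. The Gram matrix of the screenings is an arbitrary complex symmetric matrix.

We deduce a Cartan--Killing type classification of the Dynkin diagrams of continuous families of such $\W$-algebras. They are those of the simple Lie algebras, those of the basic Lie superalgebras, and exactly two more. These two belong to the Brown algebra in characteristic $3$ and to the Weisfeiler--Kac algebra in characteristic $2$. All of these types occur.

Our last result is a pair of Feigin--Frenkel type dualities. They identify the two exceptional families with the diagonal cosets of $V^k(\sll_2)\otimes L_{-4/3}(\sll_2)$ and $V^k(\sll_3)\otimes L_{-3/2}(\sll_3)$.
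\end{abstract}

\maketitle

\section{Introduction}

Let $\h$ be a complex vector space of dimension $n$ with a non-degenerate symmetric bilinear form, and let $\pi$ be its Heisenberg vertex algebra. Linearly independent vectors $\alpha_1,\dots,\alpha_r\in\h$ define the \emph{screening algebra}
\[
\W(\alpha_1,\dots,\alpha_r)=\bigcap_{i=1}^r\Ker_\pi\int Y(e^{\alpha_i},z)\,dz .
\]
If $r=n$, it depends only on the Gram matrix $A=(a_{ij})$, $a_{ij}=(\alpha_i,\alpha_j)$, and we write $\W(A)$. Throughout, a parameter is \emph{generic} if it avoids a countable set.

At generic level the principal $\W$-algebra of a simple Lie algebra $\g$ is a screening algebra, and $A$ is proportional to the symmetrized Cartan matrix. Feigin--Frenkel duality \cite{FF} comes from replacing each $\alpha_i$ by $-2\alpha_i/(\alpha_i,\alpha_i)$, which produces the Langlands dual root system. Creutzig, Genra and Nakatsuka \cite{CGN} applied the same mechanism to the Heisenberg cosets of subregular $\W$-algebras of types $A$ and $B$, proving a conjecture of Feigin and Semikhatov \cite{FS2}. There the dual root system is that of a Lie superalgebra. Further dualities with superalgebras were predicted in \cite{GR} and proved in \cite{CL2,CL3}. The authors of \cite{CGN} ask how general such dualities can be. The aim of this paper is to determine which root data can take the place of the Langlands dual Lie algebra in a screening algebra.

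\subsection{Finiteness of the root system}

Every screening algebra contains a Virasoro field, so the question is when it is as large as the classical examples. The \emph{symbol} $\overline w\in\C[\h]$ of a field $w\in\pi$ is obtained by deleting all terms that contain derivatives of the Heisenberg fields. The \emph{rank} of a vertex subalgebra of $\pi$ is the transcendence degree of its ring of symbols. We say that the subalgebra has \emph{full rank} if this number is $n$. For the principal $\W$-algebra the symbols are the Weyl group invariants, so the rank is full.

The \emph{Dynkin diagram} of $\alpha_1,\dots,\alpha_r$ has vertices labelled by $e^{\pi i a_{ii}}$. It has an edge labelled by $e^{2\pi i a_{ij}}$ whenever $a_{ij}\notin\Z$. This is the diagram of the Nichols algebra $\mathfrak B$ with braiding $q_{ij}=e^{\pi i a_{ij}}$. The algebra $\mathfrak B$ has a root system, and Heckenberger \cite{H2} listed all diagrams for which it is finite.

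Semikhatov and Tipunin \cite{ST} proposed to construct vertex algebras from the members of this list. This programme was developed in \cite{S1,L,FL}. In the opposite direction, Litvinov and Spodyneiko \cite{LS} determined Gram matrices that admit a field of spin three, by solving the equations for its coefficients. Our first theorem makes no assumption on the spins or on the entries of $A$.

\begin{theorem}\label{thm:finite}
Suppose that $\W(\alpha_1,\dots,\alpha_r)$ has full rank. Then the root system of $\mathfrak B$ is finite.

More precisely, let $w_1,\dots,w_n$ be elements of conformal weights $d_1,\dots,d_n$ with algebraically independent symbols. Then for every root $\nu$ the linear form $(\nu,\cdot)$ divides the Jacobian of $\overline w_1,\dots,\overline w_n$. In particular there are at most $\sum_i(d_i-1)$ positive roots.
\end{theorem}

The bound is attained by the principal $\W$-algebras.

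\subsection{Continuous families}

The rows of Heckenberger's list that depend on a continuous parameter are the following, see \cite{AA,AAH}.
\begin{enumerate}
\item[(i)] The Cartan types $A_n,\dots,G_2$.
\item[(ii)] The super types, attached to $\sll(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$.
\item[(iii)] The type $\mathtt{br}(2)$ of rank two and the type $\mathtt{wk}(4)$ of rank four.
\end{enumerate}
Each type is a class of diagrams related by reflections. Representatives for (iii) are
\[
\overset{\zeta}{\circ}\,\overset{q^{-1}}{\text{------}}\,\overset{q}{\circ}
\qquad\text{and}\qquad
\overset{q}{\circ}\,\overset{q^{-1}}{\text{------}}\,\overset{q}{\circ}\,\overset{q^{-1}}{\text{------}}\,\overset{-1}{\circ}\,\overset{-q}{\text{------}}\,\overset{-q^{-1}}{\circ},
\]
where $\zeta$ is a primitive third root of unity. They are named after Lie algebras that exist only in characteristic $3$ and $2$, respectively.

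\begin{theorem}\label{thm:class}
\begin{enumerate}
\item Suppose that a screening algebra has full rank, that its Dynkin diagram is connected, and that some $a_{ij}$ is not rational. Then the diagram is of one of the types \textup{(i)--(iii)}.
\item For generic values of its parameters, each of the types \textup{(i)--(iii)} is the type of a screening algebra of full rank.
\end{enumerate}
\end{theorem}

\subsection{Two exceptional dualities}

The types in (iii) are not accounted for by Lie superalgebras. We identify the corresponding screening algebras with cosets of affine vertex algebras.

\begin{theorem}\label{thm:dual}
Let $k$ be generic.
\begin{enumerate}
\item With $\kappa=k+2$,
\[
\Com\left(V^{k-4/3}(\sll_2),\,V^k(\sll_2)\otimes L_{-4/3}(\sll_2)\right)\simeq
\W\begin{pmatrix}2/3&-\kappa\\-\kappa&2\kappa\end{pmatrix}.
\]
\item With $\kappa=k+3$,
\[
\Com\left(V^{k-3/2}(\sll_3),\,V^k(\sll_3)\otimes L_{-3/2}(\sll_3)\right)\simeq
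\W\begin{pmatrix}
2\kappa&-\kappa&0&0\\
-\kappa&2\kappa&-\kappa&0\\
0&-\kappa&1&\kappa-\frac32\\
0&0&\kappa-\frac32&3-2\kappa
\end{pmatrix}.
\]
\end{enumerate}
Both screening algebras have full rank. Their types are $\mathtt{br}(2)$ and $\mathtt{wk}(4)$, with $q=e^{2\pi i\kappa}$.
\end{theorem}

The Wakimoto screenings of $V^k(\g)$ have norm $2/\kappa$, whereas the norm $2\kappa$ appears on the right. This is the Feigin--Frenkel inversion of the level. Up to the order of the nodes, the upper left $3\times3$ block in (2) is the Gram matrix of \cite{CGN} for the pair $(\sll_3,\sll(1|3))$.

Gram matrices realizing members of Heckenberger's list, and their central charges, are studied in \cite{S1,FL}. To our knowledge the identifications above are new. The same argument proves the description of the diagonal $\sll_2$-coset by three fermionic screenings, which was found by Feigin and Semikhatov \cite{FS1}. This is Corollary \ref{cor:D21}.

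\subsection{Scope}

The Dynkin diagram determines the Gram matrix only modulo integers. Theorem \ref{thm:class} therefore classifies diagrams, and not isomorphism classes of vertex algebras. Theorem \ref{thm:finite} also covers diagrams whose labels are all roots of unity, but for those we do not prove a converse.

\subsection{Outline}

In Section \ref{sec:screening} we show that full rank makes almost all Fock modules on a hyperplane simple, unless the hyperplane has one of finitely many directions. In Section \ref{sec:finite} we show that each primitive root of $\mathfrak B$ gives a hyperplane of non-zero homomorphisms between Fock modules of different lowest weights. The main point is their non-vanishing, which we obtain from the Euler characteristic of an intersection cohomology sheaf. These two facts prove Theorem \ref{thm:finite}. Section \ref{sec:diagonal} treats diagonal cosets and proves Theorem \ref{thm:dual}. Section \ref{sec:super} realizes the remaining super types and proves Theorem \ref{thm:class}.

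\section{Screening algebras}\label{sec:screening}

\subsection{Heisenberg vertex algebra}

The modes of $\pi=\pi_\h$ satisfy $[h_m,h'_l]=m(h,h')\delta_{m+l,0}$. For $\lambda\in\h$ let $\pi_\lambda$ be the Fock module with highest weight vector $e^\lambda$. We identify it with $\pi$ as a vector space. We have
\[
Y(e^\alpha,z)=T_\alpha z^{\alpha_0}\exp\Big(\sum_{m>0}\frac{\alpha_{-m}}{m}z^m\Big)\exp\Big(-\sum_{m>0}\frac{\alpha_{m}}{m}z^{-m}\Big),
\]
where $T_\alpha$ is the shift operator. For $v\in\pi_\alpha$ put $Q_v=\int Y(v,z)\,dz\colon\pi\to\pi_\alpha$, and put $Q_\alpha=Q_{e^\alpha}$. Skew-symmetry gives
\begin{equation}\label{eq:skew}
Q_vw=-\sum_{j\ge0}\frac{(-L_{-1})^j}{j!}\,w_{(j)}v,\qquad w\in\pi .
\end{equation}

Let $\W=\W(\alpha_1,\dots,\alpha_r)$. Choose $\rho\in\h$ such that the function
\[
\Delta(\lambda)=\tfrac12(\lambda,\lambda)-(\rho,\lambda)
\]
takes the value $1$ on all $\alpha_i$. The conformal vector with background charge $\rho$ lies in $\W$, and it gives $e^\lambda$ the weight $\Delta(\lambda)$.

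The symbol map sets $h_{-m}=0$ for $m\ge2$. It is the projection of $\pi$ onto its $C_2$-algebra $R_\pi=\C[\h]$. Hence the symbols of $\W$ form a graded ring. Removing screenings enlarges $\W$, so it preserves full rank.

\subsection{Generic Fock modules}

A property holds for \emph{very general} points of an affine space if it holds outside countably many proper algebraic subsets.

\begin{lemma}\label{lem:simple}
Let $w_1,\dots,w_n\in\W$ be homogeneous, and let $D$ be the Jacobian of their symbols. Let $H_0\subset\h$ be a linear hyperplane with $D|_{H_0}\neq0$, and let $\lambda_0\in\h$. Then $\pi_\lambda$ is a simple $\W$-module for very general $\lambda\in\lambda_0+H_0$.
\end{lemma}

\begin{proof}
Let $w$ have weight $d$, and let $w[m]$ be its mode that lowers weights by $m\ne0$. As an operator on $\pi_\lambda\simeq\pi$ it is a polynomial in $\lambda$. A monomial of $w$ has at most $d$ factors, with equality exactly when it has no derivatives. At least one factor must contribute a non-zero Heisenberg mode. Therefore
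\[
\lim_{s\to\infty}s^{1-d}\,w[m]\big|_{\pi_{\lambda_0+s\xi}}=(\nabla\overline w(\xi))_m .
\]

For $N\ge1$ consider two conditions on the level $N$ subspace of $\pi_\lambda$. The first is that it is spanned by the images of the $w_i[-m]$, $m\geq1$. The second is that the $w_i[m]$, $m\ge1$, have no common kernel on it. Both conditions are Zariski open in $\lambda$.

Choose $\xi\in H_0$ with $D(\xi)\neq0$. The vectors $\nabla\overline w_i(\xi)$ span $\h$, so both conditions hold at $\lambda_0+s\xi$ for large $s$. Hence they hold for all $N$ at a very general point of $\lambda_0+H_0$. Submodules are graded because $\W$ contains the conformal vector. By the second condition a non-zero submodule contains $e^\lambda$. By the first it is all of $\pi_\lambda$.
\end{proof}

\subsection{Changing the screenings}

We need three operations on screenings. The first is Feigin--Frenkel duality in rank one. Versions of the other two appear in \cite{FS2,LS}. Put $b^\vee=-2b/(b,b)$.

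\begin{lemma}\label{lem:moves}
Let $\sigma,b\in\h$, with $(\sigma,\sigma)=1$ and $(b,b)$ generic.
\begin{enumerate}
\item $\Ker Q_b=\Ker Q_{b^\vee}$.
\item If $(\sigma,b)=-1$, then
$\Ker Q_\sigma\cap\Ker Q_{\sigma_{-1}e^b}=\Ker Q_\sigma\cap\Ker Q_{b^\vee-\sigma}$.
\item \textup{(Odd reflection.)} Suppose that each $(\sigma,\alpha_j)$, $j\geq 2$, is either zero or not an integer. Put $\alpha_j'=\alpha_j$ in the first case and $\alpha_j'=\alpha_j+\sigma$ in the second. Then there is an isomorphism
\[
\W(\sigma,\alpha_2,\dots,\alpha_r)\simeq\W(-\sigma,\alpha'_2,\dots,\alpha'_r)
\]
that preserves symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[Chapter 15]{FBZ}.

The algebra $\mathcal M=\Ker Q_\sigma$ is the tensor product of $\pi_{\sigma^\perp}$ with the singlet algebra of central charge $-2$. We recall the following facts about the singlet algebra \cite{Wa,Ad1,AM}.
\begin{itemize}
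\item It is strongly generated by two fields of weights $2$ and $3$. Their symbols are multiples of $\sigma^2$ and $\sigma^3$.
\item It is the charge zero part of the symplectic fermions generated by $e^\sigma$ and $\sigma_{-1}e^{-\sigma}$.
\item For $x\notin\Z$ its Fock module of weight $x\sigma$ is simple. Up to normalization, the highest weight of this module is $(x(x+1),\,x(x+1)(2x+1))$.
\end{itemize}
There is an automorphism that exchanges the two fermions up to sign. It restricts to an involution $\theta$ of the singlet algebra, which fixes the first generator and negates the second. Extend $\theta$ to $\mathcal M$ by the identity on $\pi_{\sigma^\perp}$. It acts on symbols as the orthogonal reflection $s_\sigma$.

The operator $L_{-1}$ is a mode of a $\theta$-fixed conformal vector of $\mathcal M$. By \eqref{eq:skew}, the space $\mathcal M\cap\Ker Q_v$ therefore depends only on the isomorphism class of the pointed module $(\mathcal Mv,v)$. By the facts above, twisting by $\theta$ takes the pointed module of $e^a$ to that of
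\[
v=\begin{cases}e^a&\text{if }(\sigma,a)=0,\\
\sigma_{-1}e^{s_\sigma a}&\text{if }(\sigma,a)=1,\\
e^{s_\sigma a-\sigma}&\text{if }(\sigma,a)\notin\Z .\end{cases}
\]
In each case $\theta(\mathcal M\cap\Ker Q_a)=\mathcal M\cap\Ker Q_v$. The isomorphism in (3) is thus $s_\sigma\circ\theta$. For (2), we have $(\sigma,s_\sigma b)=1$ and $(\sigma,s_\sigma b^\vee)=-2/(b,b)\notin\Z$. Using (1), we get
\begin{align*}
\mathcal M\cap\Ker Q_{\sigma_{-1}e^b}&=\theta(\mathcal M\cap\Ker Q_{s_\sigma b})\\
&=\theta(\mathcal M\cap\Ker Q_{s_\sigma b^\vee})=\mathcal M\cap\Ker Q_{b^\vee-\sigma}.\qedhere
\end{align*}
\end{proof}

\section{Finiteness of the root system}\label{sec:finite}

\subsection{Nichols algebras}

The algebra $\mathfrak B$ is graded by $\bigoplus_i\Z_{\ge0}\alpha_i$. By \cite{Kh} it has homogeneous PBW generators $y$, with heights $h(y)\in\{2,3,\dots,\infty\}$. Its Hilbert series is therefore
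\[
\mathsf H(x)=\prod_y\frac{1-x^{h(y)\deg y}}{1-x^{\deg y}},\qquad x^\infty=0 .
\]
The degrees of the generators are the positive roots \cite{H1}. We call $\nu=\sum n_i\alpha_i$ \emph{primitive} if $\gcd(n_i)=1$. For primitive $\nu$ the product formula gives
\begin{equation}\label{eq:mult}
[x^\nu]\log\mathsf H(x)=\#\{y\mid\deg y=\nu\}.
\end{equation}

\begin{lemma}\label{lem:primitive}
If $\mathfrak B$ has finitely many primitive roots, then its root system is finite and all roots are primitive.
\end{lemma}

\begin{proof}
For $i\neq j$ the vectors $\alpha_j+m\alpha_i$ are primitive, so only finitely many of them are roots. By \cite{H1} the reflection of $\mathfrak B$ at $i$ is then defined. Its root system is the image of that of $\mathfrak B$ under an element of $GL_r(\Z)$. The reflected algebra again has finitely many primitive roots, so all iterated reflections are defined.

Real roots are primitive. Hence each reflected algebra has finitely many real roots. This implies that the root system is finite and that all roots are real \cite[Lemma 2.11, Proposition 2.12]{CH}.
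\end{proof}

We also use the geometric description of $\mathfrak B$ due to Kapranov and Schechtman, which extends \cite{BFS}. For $\nu=\sum n_i\alpha_i$ put $\Sym^\nu\C=\prod_i\Sym^{n_i}\C$, the space of configurations with $n_i$ points of colour $i$. The open set of distinct points carries a rank one local system with the following monodromy. It is $-q_{ii}$ for a half twist of two points of colour $i$, and $q_{ij}q_{ji}$ for a full twist of two points of colours $i\neq j$.

By \cite[Section 3.3]{KS}, the stalk at $0$ of the perverse intermediate extension has cohomology $\operatorname{Tor}^{\mathfrak B}_j(\C,\C)_\nu$ in degree $-j$. Let $\chi_\nu$ be the Euler characteristic of this stalk. The bar complex gives
\begin{equation}\label{eq:KS}
1+\sum_{\nu\ne0}\chi_\nu x^\nu=\mathsf H(x)^{-1}.
\end{equation}
By Verdier duality, $\chi_\nu$ does not change if the local system is replaced by its dual.

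\subsection{Homomorphisms between Fock modules}

Fix $\nu=\sum n_i\alpha_i\neq0$ and put $N=\sum n_i$. Take variables $t_1,\dots,t_N$, of which $n_i$ have colour $i$. Write $\alpha_{[a]}=\alpha_i$ if $t_a$ has colour $i$. Let $\mathfrak S=\prod_iS_{n_i}$, and let $X\subset(\C^\times)^N$ be the complement of the diagonals. Put
\[
\Phi_\lambda=\prod_at_a^{(\lambda,\alpha_{[a]})}\prod_{a<b}(t_a-t_b)^{(\alpha_{[a]},\alpha_{[b]})},\qquad
E_\lambda=\mathcal O(X)\Phi_\lambda\Big/\sum_a\partial_{t_a}\big(\mathcal O(X)\Phi_\lambda\big).
\]
The space $E_\lambda$ is the top twisted de Rham cohomology of $X$. The form $\eta=\Phi_\lambda\,dt_1\cdots dt_N$ is homogeneous of degree $\Delta(\lambda+\nu)-\Delta(\lambda)$. Let $\mathcal P=\C[t_1^{\pm1},\dots,t_N^{\pm1}]^{\mathfrak S}$.

The next lemma is an algebraic form of the construction of screening intertwiners from twisted cycles \cite{TK}.

\begin{lemma}\label{lem:hom}
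If $\mathcal P\Phi_\lambda$ has non-zero image in $E_\lambda$, then there is a non-zero homomorphism of $\W$-modules $\pi_\lambda\to\pi_{\lambda+\nu}$.
\end{lemma}

\begin{proof}
Choose a linear form $\ell$ on $E_\lambda$ that does not vanish on $\mathcal P\Phi_\lambda$. Let $u\in\pi_\lambda$, and let $u'$ lie in the graded dual of $\pi_{\lambda+\nu}$. Define
\[
\langle u',Tu\rangle=\ell\big(\langle u',Y(e^{\alpha_{[1]}},t_1)\cdots Y(e^{\alpha_{[N]}},t_N)u\rangle\big).
\]
The matrix element on the right lies in $\mathcal P\Phi_\lambda$. By Euler's identity a homogeneous top form of non-zero degree is exact. So the right side vanishes unless $u$ and $u'$ have the same conformal weight. Hence $T$ is a well-defined graded map $\pi_\lambda\to\pi_{\lambda+\nu}$.

For $w\in\W$ and $\alpha=\alpha_i$ we have
\[
[w_{(m)},Y(e^\alpha,t)]=\sum_{j\ge0}\frac{\partial_t^j(t^m)}{j!}\,Y(w_{(j)}e^\alpha,t).
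\]
Integrate by parts and use \eqref{eq:skew} with $Q_\alpha w=0$. This shows that the commutator is the $t$-derivative of a $\C[t^{\pm1}]$-linear combination of fields $Y(v,t)$ with $v\in\pi_\alpha$. A matrix element with one such field inserted lies in $\mathcal O(X)\Phi_\lambda$. Therefore $T$ commutes with $w_{(m)}$.

Finally, expand $T$ in normally ordered monomials in the modes $(\alpha_i)_m$, $m\ne0$. Up to non-zero constants, the coefficients are the numbers $\ell(p\,\Phi_\lambda)$. Here $p$ runs over the monomials in the positive and negative power sums of the variables of each colour. These monomials span $\mathcal P$, so some coefficient is non-zero. The $\alpha_i$ are linearly independent and the form on $\h$ is non-degenerate. It follows that $T\neq0$.
\end{proof}

\subsection{Non-vanishing}

Consider the affine hyperplane
\[
H_\nu=\{\lambda\in\h\mid\Delta(\lambda+\nu)=\Delta(\lambda)+1\},
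\]
which is parallel to $\nu^\perp$.

\begin{proposition}\label{prop:nonvanishing}
Let $\nu$ be a primitive root. For very general $\lambda\in H_\nu$, the image of $\mathcal P\Phi_\lambda$ in $E_\lambda$ is non-zero.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to intersection cohomology.}
The variety $Z=(\C^\times)^N/\mathfrak S$ is smooth and affine, and $\mathcal O(Z)=\mathcal P$. Let $j\colon X/\mathfrak S\to Z$ be the open embedding, which is affine. The form $d\log\Phi_\lambda$ is $\mathfrak S$-invariant. So the right $\mathcal D$-module $\mathcal O_X\eta$ has an equivariant structure for which $\eta$ is invariant. It descends to a regular rank one connection $\mathcal L_\lambda$ on $X/\mathfrak S$.

Let $\mathcal I_\lambda\subset j_*\mathcal L_\lambda$ be the minimal extension. It is the unique simple submodule, so $\mathcal I_\lambda\subset\eta\mathcal D_Z$.

We use the perverse normalization of cohomology. For a right $\mathcal D_Z$-module $\mathcal N$, the group $H^0(Z,\mathcal N)$ is the quotient of $\Gamma(\mathcal N)$ by the action of vector fields. Hence $H^0(Z,j_*\mathcal L_\lambda)=E_\lambda^{\mathfrak S}$, and $H^0(Z,\eta\mathcal D_Z)$ is spanned by the classes of $\eta\mathcal P$. It is therefore enough to prove that
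\begin{equation}\label{eq:map}
H^0(Z,\mathcal I_\lambda)\to H^0(Z,j_*\mathcal L_\lambda)
\end{equation}
is non-zero. We now pass to perverse sheaves. Up to duality, the monodromy of $\mathcal L_\lambda$ around the diagonals is the one used in \eqref{eq:KS}. The sign in $-q_{ii}$ comes from $dt_1\cdots dt_N$.

\emph{Step 2: removing the scaling.}
Let $e_i$ be the product of the variables of colour $i$. Choose integers $m_i$ with $\sum m_in_i=1$, and let $Y\subset Z$ be given by $\prod e_i^{m_i}=1$. Scaling identifies $Z$ with $Y\times\C^\times$. For $\lambda\in H_\nu$ the degree of $\Phi_\lambda$ is an integer, so $\mathcal L_\lambda$ has no monodromy along $\C^\times$. Thus
\[
\mathcal I_\lambda=\mathcal I_\lambda^Y\boxtimes\C[1],\qquad j_*\mathcal L_\lambda=\mathcal J^Y_\lambda\boxtimes\C[1]
\]
for perverse sheaves $\mathcal I^Y_\lambda\subset\mathcal J^Y_\lambda$ on $Y$. As $Y$ is affine, \eqref{eq:map} is identified with the map $H^0(Y,\mathcal I^Y_\lambda)\to H^0(Y,\mathcal J^Y_\lambda)$.

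\emph{Step 3: generic vanishing.}
This step is a variant of the argument of Gabber and Loeser \cite{GL}. Adding $\mu\in\nu^\perp$ to $\lambda$ tensors our sheaves with the local system $\mathcal K_\mu$ defined by $\prod_at_a^{(\mu,\alpha_{[a]})}$. Let $P$ be a complex on $Y$ that is constructible for the diagonal stratification. We claim that for very general $\mu\in\nu^\perp$,
\begin{equation}\label{eq:clean}
H_c^\bullet(Y,P\otimes\mathcal K_\mu)\xrightarrow{\ \sim\ }H^\bullet(Y,P\otimes\mathcal K_\mu).
\end{equation}

We may pull back to the finite cover $(\C^\times)^N/\C^\times$ of $Y$. By d\'evissage we may assume that $P$ is the extension by zero of a local system $\mathcal E$ on one stratum $\Sigma$. If the points form $m$ clusters on $\Sigma$, then $\Sigma\simeq M_{0,m+2}$, where the two extra marked points are $0$ and $\infty$.

Let $M^\circ\subset\overline M_{0,m+2}$ be the complement of the boundary divisors that separate $0$ from $\infty$. It maps properly onto the closure $(\C^\times)^m/\C^\times$ of $\Sigma$. So we may compute both sides of \eqref{eq:clean} on $M^\circ$.

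Around a separating divisor, $\mathcal K_\mu$ has monodromy $e^{\pm2\pi i(\mu,\nu')}$. Here $\nu'$ is the sum of the $\alpha_{[a]}$ over the points on the side of $0$. We have $0<\nu'<\nu$, and $\nu$ is primitive, so $\nu'\notin\C\nu$. Hence for very general $\mu$ the monodromy of $\mathcal E\otimes\mathcal K_\mu$ around each separating divisor has no eigenvalue $1$. The boundary has normal crossings. It follows that the $!$-extension and the $*$-extension from $M^\circ$ to $\overline M_{0,m+2}$ agree. This proves \eqref{eq:clean}.

If $P$ is perverse, then \eqref{eq:clean} and Artin's vanishing theorem show that $P\otimes\mathcal K_\mu$ has cohomology only in degree $0$. Apply this to $\mathcal I^Y_{\lambda_0}$ and $\mathcal J^Y_{\lambda_0}/\mathcal I^Y_{\lambda_0}$ for one $\lambda_0\in H_\nu$. We conclude that for very general $\lambda\in H_\nu$ the map \eqref{eq:map} is injective, and that its source has dimension $\chi(Y,\mathcal I^Y_\lambda)$.

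\emph{Step 4: the Euler characteristic.}
Near a configuration with clusters of degrees $\nu_1,\dots,\nu_m$, the sheaf $\mathcal I_\lambda$ is an exterior product of intermediate extensions on the spaces $\Sym^{\nu_s}\C$. Hence the stalk of $\mathcal I^Y_\lambda$ there has Euler characteristic $-\chi_{\nu_1}\cdots\chi_{\nu_m}$.

Take one copy of $M_{0,m+2}$ for each ordered decomposition $\nu=\nu_1+\dots+\nu_m$ into non-zero parts. The locus of $m$ clusters in $Y$ is the quotient of their disjoint union by $S_m$. This action is free, because $\C^\times$ acts freely on $Z$. Since $\chi(M_{0,m+2})=(-1)^{m-1}(m-1)!$, equation \eqref{eq:KS} gives
\[
\chi(Y,\mathcal I^Y_\lambda)=-\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\sum_{\nu_1+\dots+\nu_m=\nu}\chi_{\nu_1}\cdots\chi_{\nu_m}=[x^\nu]\log\mathsf H(x).
\]
This is positive by \eqref{eq:mult}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

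Let $D$ be the Jacobian of $\overline w_1,\dots,\overline w_n$. It is a non-zero polynomial of degree $\sum(d_i-1)$. Let $\nu$ be a primitive positive root, and suppose that $D|_{\nu^\perp}\ne0$.

Take a very general $\lambda\in H_\nu$. By Lemma \ref{lem:simple}, both $\pi_\lambda$ and $\pi_{\lambda+\nu}$ are simple. By Lemma \ref{lem:hom} and Proposition \ref{prop:nonvanishing}, they are isomorphic. But their lowest weights differ by $1$. This contradiction shows that $(\nu,\cdot)$ divides $D$.

Distinct primitive positive roots are not proportional, so there are at most $\deg D$ of them. Lemma \ref{lem:primitive} completes the proof. \qed

\section{Free field realizations of diagonal cosets}\label{sec:diagonal}

\subsection{Diagonal cosets}

Let $\g$ be a simple Lie algebra with simply connected group $G$ and Cartan subalgebra $\tc$. Let $\delta_i$ be the simple roots and $e_i$ the corresponding generators of the nilpotent subalgebra $\nn=\operatorname{Lie}N$.

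Let $U$ be a $\frac12\Z_{\ge0}$-graded vertex algebra with finite dimensional weight spaces, together with a graded homomorphism $V^l(\g)\to U$, $x\mapsto x^U$. Put
\[
\mathcal C^k(U)=\Com\big(V^{k+l}(\g),V^k(\g)\otimes U\big),\qquad\kappa=k+h^\vee .
\]
Let $\tc^\kappa$ be the space $\tc$ with its form multiplied by $\kappa$, and let $\pi^\kappa$ be its Heisenberg algebra. Let $\mathcal E^k(U)\subset\pi^\kappa\otimes U$ consist of the elements that commute with the diagonal Heisenberg algebra and are killed by all
\[
\int e_i^U(z)\,Y(e^{-\delta_i/\kappa},z)\,dz .
\]

The next proposition extends the method of \cite{ACL}, where $U=L_1(\g)$. We combine it with the large level limit of \cite{CL1}. Limits of graded subspaces are taken in the Grassmannian of each weight space.

\begin{proposition}\label{prop:GKO}
For generic $k$ we have $\mathcal C^k(U)\simeq\mathcal E^k(U)$.

Moreover, use the generators $h/\kappa$, $h\in\tc$, of $\pi^\kappa$ to form the limit of $\mathcal E^k(U)$ as $\kappa\to\infty$. Setting these generators to zero maps the limit isomorphically onto $U^G$.
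\end{proposition}

\begin{proof}
\emph{Step 1: a homomorphism.}
Let $\mathcal D_N$ be the $\beta\gamma$-system of $N$, in coordinates $\prod_a\exp(\gamma_ax_a)$ with root vectors $x_a$. It contains commuting currents $x^L,x^R$ for $x\in\nn$. The commutant of the $x^L$ is the affine algebra $V(\nn)^R$ generated by the $x^R$. The Wakimoto realization embeds $V^k(\g)$ in $\mathcal D_N\otimes\pi^\kappa$, with $x\mapsto x^L$ on $\nn$. Its image is killed by the zero modes of the $e_i^Re^{-\delta_i/\kappa}$. See \cite{F,ACL} for these facts.

The derivations $\int\gamma_a(z)x_a^U(z)\,dz$ of $\mathcal D_N\otimes\pi^\kappa\otimes U$ are locally nilpotent, and they kill the diagonal Cartan currents. On the currents of $\operatorname{Vect}(N)\ltimes(\mathcal O(N)\otimes\nn)$ they act by $\operatorname{ad}(\gamma_a\otimes x_a)$, since there are no double contractions. A product $\Theta$ of their exponentials therefore implements the gauge transformation $F(g)\mapsto g^{-1}F(g)$, $g\in N$. Thus
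\[
\Theta(x^L+x^U)=x^L,\qquad\Theta(x^R)=x^R+x^U .
\]
In particular $\Theta(\mathcal C^k(U))\subset V(\nn)^R\otimes\pi^\kappa\otimes U$.

Let $\operatorname{aug}\colon V(\nn)^R\to\C$ be the augmentation, and put $\psi=\operatorname{aug}\circ\,\Theta$. The non-negative modes of the Cartan currents of $\mathcal D_N$ map $V(\nn)^R$ into the kernel of $\operatorname{aug}$. So do all modes of $e_i^R$. Hence $\psi$ is a homomorphism $\mathcal C^k(U)\to\mathcal E^k(U)$.

\emph{Step 2: the limit of the coset.}
Divide the generators of $V^k(\g)$ by $\kappa$. As $\kappa\to\infty$, this algebra becomes the ring of functions on connections $\partial+X(t)$ with $X\in\g[[t]]$, and $\g[t]$ acts by gauge transformations. The congruence subgroup acts simply transitively on connections. So evaluation at $X=0$ identifies the $\g[t]$-invariants in the limit of $V^k(\g)\otimes U$ with $U^G$.

For generic $k$, the module $V^k(\g)\otimes U$ is a direct sum of Weyl modules of level $k+l$. Comparing characters gives $\operatorname{ch}\mathcal C^k(U)=\operatorname{ch}U^G$. Hence the limit of $\mathcal C^k(U)$ is the whole space of invariants.

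\emph{Step 3: injectivity.}
In the same way $\pi^\kappa$ becomes the ring of functions on connections $\partial+H(t)$ with $H\in\tc[[t]]$. The Wakimoto formulas are regular in the limit. There they do not involve the fields $\beta_a$, and they give $X=H$ at $\gamma=0$.

Let $c$ lie in the limit of $\mathcal C^k(U)$. Then $\Theta c$ does not involve the $\beta_a$ either. The only such elements of $V(\nn)^R$ are the constants. Hence $\Theta c=\psi(c)$ is independent of $\gamma$, and setting $\gamma=0$ gives $\psi(c)=c|_{X=H}$.

By Step 2, $\psi$ followed by $H=0$ maps the limit of $\mathcal C^k(U)$ isomorphically onto $U^G$. So $\psi$ is injective for generic $k$.

\emph{Step 4: surjectivity.}
The limit of $\mathcal E^k(U)$ consists of $\tc[t]$-invariants. Setting $H=0$ therefore embeds it in the zero weight space $U^{\tc}$. The screenings are regular in the limit, and at $H=0$ they become the zero modes of the $e_i^U$. So the image lies in $U^G$. This gives $\operatorname{ch}\mathcal E^k(U)\le\operatorname{ch}U^G$ for generic $k$, and both assertions follow.
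\end{proof}

\subsection{Bosonization}

Let $\ac$ be a non-degenerate quadratic space and $c\colon\tc^*\to\ac$ a linear map with isotropic image. Suppose that $U$ is realized in the half-lattice algebra $\bigoplus_\mu\pi_{c(\mu)}$, with the $\tc$-weight space of weight $\mu$ inside $\pi_{c(\mu)}$. Suppose also that
\begin{equation}\label{eq:toric}
U^{\tc}=\W(\sigma_1,\dots,\sigma_m)\subset\pi_\ac,\qquad e_i^U=u_ie^{c(\delta_i)},
\end{equation}
where each $u_i$ is a multiple of $1$ or of some $(\sigma_j)_{-1}$.

Let $\h\subset\tc^\kappa\oplus\ac$ be the orthogonal complement of the diagonal Cartan currents, so that $\dim\h=\dim\ac$. It contains the $\sigma_j$ and the vectors
\[
b_i=c(\delta_i)-\delta_i/\kappa,\qquad(b_i,b_j)=(\delta_i,\delta_j)/\kappa .
\]
By definition,
\begin{equation}\label{eq:E}
\mathcal E^k(U)=\bigcap_j\Ker_{\pi_\h}Q_{\sigma_j}\cap\bigcap_i\Ker_{\pi_\h}Q_{u_ie^{b_i}} .
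\end{equation}

\begin{lemma}\label{lem:rank}
Let $l\neq0$. Suppose that either $\dim\ac=2\rk\g$, or $\dim\ac=2\rk\g+1$ and $U^G$ contains a field with symbol $(\xi,\xi)$. Then $\mathcal E^k(U)\subset\pi_\h$ has full rank for generic $k$.
\end{lemma}

\begin{proof}
Algebraic independence is an open condition. By Proposition \ref{prop:GKO} it is therefore enough to show that $U^G\subset\pi_\ac$ has full rank.

Take dual bases $J^a,J_a$ of $\g$. The coefficients of $\sum_aJ^a(z)J_a$ lie in $U^G$. At $\xi\in\ac$, the generating series of their symbols has the form
\[
P_0(\xi,z^{-1})+\sum_{\delta}P_\delta(\xi,z^{-1})\,e^{z(c(\delta),\xi)} .
\]
Here $\delta$ runs over the roots, the $P$'s are polynomials, and the term of $\delta$ comes from $e_\delta(z)e_{-\delta}$. By the operator product expansion this term equals
\[
lz^{-2}+(h_\delta,\xi)z^{-1}+O(1),
\]
where $h_\delta\in\ac$ is the Cartan current of $\delta$.

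Restrict to the open set on which the numbers $(c(\delta),\xi)$ are distinct and non-zero. The functions $z^me^{sz}$ are linearly independent. So the series determines all $(c(\delta),\xi)$ and $(h_\delta,\xi)$, up to a permutation of the roots. These linear forms are therefore algebraic over the symbols of $U^G$.

They span a space of dimension $2\rk\g$, because the image of $c$ is isotropic and pairs non-degenerately with the Cartan currents. This settles the first case. In the second case, the non-degenerate form $(\xi,\xi)$ is algebraically independent of them.
\end{proof}

The basic example is the bosonization of one $\beta\gamma$-system \cite{F,CGN}. Take vectors $\sigma,c$ with $(\sigma,\sigma)=(\sigma,c)=1$ and $(c,c)=0$. Then
\begin{equation}\label{eq:FMS}
\beta=e^{c},\qquad\gamma=-\sigma_{-1}e^{-c}
\end{equation}
generate the kernel of $Q_\sigma$ on $\bigoplus_m\pi_{mc}$.

\subsection{Two admissible levels}

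We write $\sigma$ for $\sigma_{-1}$ and $\partial\sigma$ for $\sigma_{-2}$. The realizations in the next lemma go back to \cite{Ad2,Ad3,S2}.

\begin{lemma}\label{lem:admissible}
The following algebras satisfy \eqref{eq:toric}.
\begin{enumerate}
\item $U=L_{-4/3}(\sll_2)$. Here $\ac$ has a basis $\sigma,c$ with $(\sigma,\sigma)=2/3$, $(\sigma,c)=1$ and $(c,c)=0$. We have $e^U=e^c$.
\item $U=L_{-3/2}(\sll_3)$. Here $\ac$ has a basis $\sigma_1,\sigma_2,c_1,c_2$ with
\[
(\sigma_i,\sigma_i)=(\sigma_i,c_i)=1,\qquad(\sigma_1,\sigma_2)=-\tfrac12,
\]
and all other pairings zero. We have $e_1^U=e^{c_1}$ and $e_2^U=\sigma_1e^{c_2-c_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) take the fields
\[
e^c,\qquad 2\sigma-\tfrac43c,\qquad-(\sigma^2-\tfrac13\partial\sigma)e^{-c}.
\]
In case (2) take, for $\{i,j\}=\{1,2\}$, the eight fields
\[
e^{c_i},\quad\sigma_ie^{c_j-c_i},\quad2\sigma_i+\sigma_j-\tfrac32c_i,\quad-(\sigma_i^2+\sigma_1\sigma_2-\tfrac12\partial\sigma_i)e^{-c_i}.
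\]
By Wick's theorem they are killed by the screenings $Q_\sigma$, respectively $Q_{\sigma_1}$ and $Q_{\sigma_2}$. They span affine $\sll_2$ at level $l=-4/3$, respectively affine $\sll_3$ at level $l=-3/2$.

Let $U'$ be the algebra that they generate. Its zero weight space lies in the joint kernel in $\pi_\ac$. That kernel is the tensor product of the Cartan Heisenberg algebra with the joint kernel on the span of the $\sigma$'s. The second factor is the singlet algebra of central charge $-7$ in case (1), and the algebra $\W^0(2)_{A_2}$ in case (2). Adamovi\'c proved that it is isomorphic to the Heisenberg coset of $L_l(\g)$, see \cite{Ad2,Ad3} and \cite[Section 3]{AMW}.

So the joint kernel has the character of $L_l(\g)^{\tc}$. Since $U'$ maps onto $L_l(\g)$, the space $(U')^{\tc}$ is the whole joint kernel, and the map is injective on it. All weights lie in the root lattice, so a non-zero ideal of $U'$ meets $(U')^{\tc}$. Hence $U'=L_l(\g)$.
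\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}

By Proposition \ref{prop:GKO} and Lemma \ref{lem:admissible}, each coset is isomorphic to the algebra \eqref{eq:E}. This algebra has full rank by Lemma \ref{lem:rank}.

(1) The screenings are $\sigma$ and $b$, with $(b,b)=2/\kappa$ and $(\sigma,b)=1$. By Lemma \ref{lem:moves}(1) we may replace $b$ by $b^\vee=-\kappa b$. The Gram matrix of $\sigma,b^\vee$ is the stated one.

(2) The screening currents are $e^{\sigma_1}$, $e^{\sigma_2}$, $e^{b_1}$ and $\sigma_1e^{b_2}$. We have
\[
(\sigma_1,b_1)=1,\quad(\sigma_2,b_1)=0,\quad(\sigma_1,b_2)=-1,\quad(\sigma_2,b_2)=1 .
\]
Put $u=-\kappa b_1$ and $\sigma_3=-\kappa b_2-\sigma_1$. By Lemma \ref{lem:moves}(1) and (2), the joint kernel is $\W(u,\sigma_1,\sigma_2,\sigma_3)$. Here $(u,u)=2\kappa$, $(\sigma_3,\sigma_3)=1$, and
\begin{gather*}
(u,\sigma_1)=-\kappa,\qquad(u,\sigma_2)=(u,\sigma_3)=0,\\
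(\sigma_1,\sigma_2)=-\tfrac12,\qquad(\sigma_1,\sigma_3)=\kappa-1,\qquad(\sigma_2,\sigma_3)=\tfrac12-\kappa .
\end{gather*}
The odd reflection at $\sigma_3$ gives the vectors
\[
u,\quad\sigma_1+\sigma_3,\quad-\sigma_3,\quad\sigma_2+\sigma_3 .
\]
Their Gram matrix is the stated one. Its determinant is $\kappa^2(3-2\kappa)^2/4$, so they form a basis of $\h$. \qed

\begin{corollary}\label{cor:D21}
Let $k_2$ be generic, let $k_1$ be generic for this $k_2$, and put $k_3=-4-k_1-k_2$. Then
\[
\Com\big(V^{k_1+k_2}(\sll_2),V^{k_1}(\sll_2)\otimes V^{k_2}(\sll_2)\big)\simeq
\W\begin{pmatrix}1&k_1+1&k_2+1\\k_1+1&1&k_3+1\\k_2+1&k_3+1&1\end{pmatrix}.
\]
This screening algebra has full rank and type $D(2,1;\alpha)$.
\end{corollary}

\begin{proof}
Put $\kappa_i=k_i+2$ and $U=V^{k_2}(\sll_2)$. The Wakimoto realization and \eqref{eq:FMS} give \eqref{eq:toric} with $\dim\ac=3$ and $e^U=e^c$. The two screenings are $\sigma$ and $b'=c-\delta/\kappa_2$. The Sugawara field has symbol $\frac12(\xi,\xi)$, so Lemma \ref{lem:rank} applies.

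The third screening is $b=c-\delta/\kappa_1$. Here $\delta$ lies in the other copy of $\tc$, so $(b,b')=0$. Replace $b,b'$ by $-\kappa_1b,-\kappa_2b'$, and reflect at $\sigma$. The resulting vectors $-\sigma$, $\sigma-\kappa_1b$, $\sigma-\kappa_2b'$ have the stated Gram matrix.
\end{proof}

\section{The remaining super types}\label{sec:super}

\subsection{Affine cosets of $\W$-algebras}

We consider $\mathcal C=\Com(V^{k'}(\kk),\W^k(\g,f))$ in the three cases below. The subalgebra $\kk=\operatorname{Lie}K$ centralizes an $\sll_2$-triple of $f$, and $k'$ is the induced level. As a $K$-variety the Slodowy slice is $\kk\times E$. In each case $\dim E=d:=\rk\g+\rk\kk$.
\[
\begin{array}{c|c|c|c|c}
\g&f&\kk&E&(s_1,s_2,\dots)\\\hline
\mathfrak{so}_{2n+1}&0&\mathfrak{so}_{2n}&\C^{2n}&(\beta_1\gamma_2,\dots,\beta_{n-1}\gamma_n,\beta_n)\\
\mathfrak{sp}_6&[3,3]&\sll_2&\C\oplus\sll_2&(\beta,\gamma,\beta)\\
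G_2&\widetilde A_1&\sll_2&\C\oplus\C^2&(\beta^2,\gamma)
\end{array}
\]
For $G_2$ we let $\delta_1$ be the long simple root. Let $S$ be the tensor product of $\rk\kk$ copies of the $\beta\gamma$-system, bosonized by \eqref{eq:FMS}.

\begin{proposition}\label{prop:hook}
For generic $k$, the bosonization of $S\otimes\pi^\kappa$ contains a non-degenerate Heisenberg algebra $\pi_\h$ of rank $d$ with the following property. The space $\h$ contains the $\sigma_j$ and the weights of the currents $s_ie^{-\delta_i/\kappa}$, and the joint kernel in $\pi_\h$ of all these screenings has full rank.
\end{proposition}

\begin{proof}
\emph{Step 1: a homomorphism.}
Let $N'$ be the maximal unipotent subgroup of $K$, with Lie algebra $\nn'$. We use the Wakimoto realization of $\W^k(\g,f)$ and its screenings \cite{G}. We write its target as $\mathcal D_{N'}\otimes S\otimes\pi^\kappa$, in such a way that $\nn'$ acts by the left currents of $\mathcal D_{N'}$.

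For $\mathfrak{so}_{2n+1}$ this is achieved by coordinates $N=N'\times\C^n$. The second factor corresponds to the short roots $\varepsilon_j$. The currents $e_i^R$ then lie in $V(\nn')^R\otimes S$. Their augmentations represent the corresponding non-zero vector fields on $N'\backslash N$. Since $\beta_j$ and $\gamma_j$ have weights $\varepsilon_j$ and $-\varepsilon_j$, these augmentations are non-zero multiples of the $s_i$.

In the other two cases let $\beta',\gamma'$ be the Wakimoto fields of the root $\delta_1$. Let $\beta,\gamma$ be the Wakimoto fields of $\delta_3$ for $\mathfrak{sp}_6$, and the neutral fields for $G_2$. After rescaling, the current of $\nn'$ is $\beta'+e^S$, with $e^S=\beta$ and $e^S=\beta^2$ respectively. The prefactors of the screening currents are
\[
(\beta',\ \gamma-\gamma',\ \beta)\qquad\text{and}\qquad(\beta',\ \gamma-2\gamma'\beta).
\]
The relative coefficients here are fixed by commutation with $\beta'+e^S$. Now apply the automorphism $\Theta$ from the proof of Proposition \ref{prop:GKO}. It takes $\beta'+e^S$ to $\beta'$. It takes the prefactors to $(\beta'-\beta,\gamma,\beta)$ and $(\beta'-\beta^2,\gamma)$.

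As in that proof, the augmentation gives a homomorphism $\psi\colon\mathcal C\to S\otimes\pi^\kappa$. Its image is killed by the zero modes of the $s_ie^{-\delta_i/\kappa}$, and it commutes with the Cartan currents of $\kk$. Let $\h$ be the orthogonal complement of these currents among the Heisenberg fields. Then $\dim\h=d$, and $\psi(\mathcal C)$ lies in the joint kernel in $\pi_\h$. It remains to find $d$ independent symbols.

\emph{Step 2: the image of $\mathcal C$ in the $C_2$-algebra.}
The $C_2$-algebra of $\W^k(\g,f)$ is $R=\C[\kk\times E]$, see \cite{DK}. The classical limit of $\W^k(\g,f)$ is the ring of functions on pairs $(\partial+X(t),v(t))$ with $X\in\kk[[t]]$ and $v\in E[[t]]$. The algebra $\kk[t]$ acts on it by gauge transformations.

The character argument in Step 2 of Proposition \ref{prop:GKO} shows that the limit of $\mathcal C$ is the whole ring of invariants. So it contains all $K$-invariant polynomials in the $(\partial+X)^jv$. Their classes in $R$ are the invariant polynomials in the $X^jv$. In the three cases these include
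\begin{itemize}
\item $(v,X^{2j}v)$ for $0\le j<2n$;
\item $T$ and $(v,X^{2j}v)$ for $j=0,1,2$;
\item $T$, $\langle v,Xv\rangle$ and $\langle v,X^3v\rangle$.
\end{itemize}
In the last two cases $T$ is the coordinate on the trivial summand of $E$, and $v$ lies in the other summand. Taking $X$ diagonal shows that each list consists of $d$ algebraically independent functions. Hence for generic $k$ the image of $\mathcal C$ in $R^K$ has transcendence degree $d$. The generic stabilizer in $K$ is finite, so the domain $R^K$ also has transcendence degree $d$.

\emph{Step 3: restriction to the free fields.}
Pass to $C_2$-algebras in the realization of Step 1, and set the generators of $\mathcal D_{N'}$ to zero. This gives a map
\[
\varphi\colon R\to\C[\beta_j,\gamma_j]\otimes\C[\tc]
\]
that is compatible with $\psi$.

On $C_2$-algebras, the Miura map is restriction to $f+\g_{-1/2}+\g_0$. The Wakimoto map sends a point to a conjugate of its $\tc$-component plus an element of a nilradical. So $\varphi$ takes the invariant polynomials of $\g$ to the Weyl group invariants in $\C[\tc]$.

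The map $\varphi$ kills the currents of $\nn'$. So it takes the invariant polynomials of $\kk$ to the Weyl group invariants in the Cartan currents of $\kk$. Modulo $\tc$, these currents span the same space as the products $\beta_j\gamma_j$.

Thus $\varphi(R^K)$ has transcendence degree $d$, and $\varphi$ is injective on $R^K$. By Step 2, the algebra $\psi(\mathcal C)$ contains $d$ elements whose classes in the $C_2$-algebra of $S\otimes\pi^\kappa$ are algebraically independent. Bosonization is injective on this $C_2$-algebra, because it only inverts the $\beta_j$. Hence the symbols of these elements in $R_{\pi_\h}$ are algebraically independent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

Part (1) follows from Theorem \ref{thm:finite} and Heckenberger's classification \cite{H2,AA,AAH}, since some label of the diagram is not a root of unity.

We prove (2). The Cartan types are realized by the principal $\W$-algebras. The types $\mathtt{br}(2)$, $\mathtt{wk}(4)$ and $D(2,1;\alpha)$ are realized by Theorem \ref{thm:dual} and Corollary \ref{cor:D21}. In the remaining cases we apply Lemma \ref{lem:moves}, which preserves full rank.

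\emph{Type $F(4)$.}
Use Proposition \ref{prop:hook} for $\mathfrak{sp}_6$. The screening currents are $e^\sigma$, $e^{b_1}$, $\sigma e^{b_2}$ and $e^{b_3}$, where
\[
b_1=c-\delta_1/\kappa,\qquad b_2=-c-\delta_2/\kappa,\qquad b_3=c-\delta_3/\kappa .
\]
Replace them by $\sigma$, $u_1=-2\kappa b_1$, $\sigma'=-2\kappa b_2-\sigma$ and $u_3=-\kappa b_3$. The non-zero off-diagonal pairings are
\[
(u_1,\sigma)=-2\kappa,\qquad(\sigma,\sigma')=2\kappa-1,\qquad(u_3,\sigma)=(u_3,\sigma')=-\kappa .
\]
Reflect at $\sigma'$ and then at $u_3+\sigma'$. This gives $u_1,\ \sigma+\sigma',\ u_3,\ -u_3-\sigma'$.

\emph{Type $G(3)$.}
Use Proposition \ref{prop:hook} for $G_2$. Now $b_1=2c-\delta_1/\kappa$ and $b_2=-c-\delta_2/\kappa$. We obtain $\sigma$, $u=-\kappa b_1$ and $\sigma'=-3\kappa b_2-\sigma$, with
\[
(u,\sigma)=-2\kappa,\qquad(u,\sigma')=-\kappa,\qquad(\sigma,\sigma')=3\kappa-1 .
\]
Reflect at $\sigma'$ and then at $u+\sigma'$. This gives $\sigma+\sigma',\ u,\ -u-\sigma'$.

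The resulting Gram matrices are
\[
\begin{pmatrix}4\kappa&-2\kappa&0&0\\-2\kappa&4\kappa&-2\kappa&0\\0&-2\kappa&2\kappa&-\kappa\\0&0&-\kappa&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}6\kappa&-3\kappa&0\\-3\kappa&2\kappa&-\kappa\\0&-\kappa&1\end{pmatrix}.
\]
Their diagrams are the distinguished diagrams of $F(4)$ and $G(3)$.

\emph{Classical super types.}
Consider the screening currents
\[
e^{\sigma_i}\ \ (i\le n),\qquad\sigma_{i+1}e^{\eta_i-\eta_{i+1}}\ \ (i<n),\qquad e^{p\eta_n},
\]
where $\eta_i=c_i-\varepsilon_i/\kappa$. The $\eta_i$ are orthogonal of a common norm $1/s$.

For $p=1$ and $s=\kappa$, the joint kernel has full rank by Proposition \ref{prop:hook} for $\mathfrak{so}_{2n+1}$. For $p=2$ and $s=2\kappa$, it is the algebra \eqref{eq:E} for $\g=\mathfrak{sp}_{2n}$ acting at level $-1/2$ on $n$ copies of the $\beta\gamma$-system. It has full rank by Lemma \ref{lem:rank}.

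Put $x_i=-s\eta_i$ and $y_i=\sigma_i+x_i$. These vectors are mutually orthogonal, of norms $s$ and $1-s$. Lemma \ref{lem:moves}(1) and (2) turn the screenings into
\[
y_1-x_1,\quad x_1-y_2,\quad\dots,\quad y_n-x_n,\quad(2/p)\,x_n .
\]
An odd reflection exchanges an adjacent $x$ and $y$ in the sequence $y_1,x_1,\dots,y_n,x_n$. Keep $x_n$ in the last place, take $n$ large, and delete initial nodes. We obtain screening algebras of full rank with screenings
\[
z_1-z_2,\quad\dots,\quad z_{m-1}-z_m,\quad(2/p)\,z_m .
\]
Here the $z_i$ are orthogonal, $z_m$ has norm $s$, and each other $z_i$ has norm $s$ or $1-s$ as we please.

For $p=2$ these are the diagrams of the types $\mathfrak{osp}(2a+1|2b)$. For $p=1$ they are the diagrams of the types $\mathfrak{osp}(2a|2b)$. Deleting the last node gives the types $\sll(a|b)$. \qed

\end{document}
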